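# The maximum of branching Brownian motion on a Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for branching Brownian motion (BBM) on any complete noncompact manifold of nonnegative Ricci curvature, the maximal distance $R_t^*$ of a particle from the starting point is tight around an explicit centering. Outside a set of times of density zero, its fluctuations are randomly shifted Gumbel. It converges in law under the Euclidean centering exactly when the volume growth is Euclidean. No symmetry is assumed. The first two statements persist if $\mathrm{Ric}\ge -Kr^{-p}$ at distance $r$ with $p>1$, and can fail for every $p<1$.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $d\ge2$. Fix $o\in M$, write $|x|=\operatorname{dist}(o,x)$, and let $\{X_t^{(v)}\}_{v\in\mathcal N_t}$ be binary BBM on $M$ started at $o$ (see Section 1.1). Set $R_t^*=\max_{v\in\mathcal N_t}|X_t^{(v)}|$ and
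$$m_t^{\mathrm E}=\sqrt2\,t+\frac{d-4}{2\sqrt2}\log t. \tag{1.1}$$

On the line, convergence in law of the centered maximum is due to Bramson [4], and Lalley and Sellke [15] described the limit as a randomly shifted Gumbel law. On $\mathbb R^d$, Mallein [18] proved that $R_t^*-m_t^{\mathrm E}$ is tight. Kim, Lubetzky and Zeitouni [14] proved that it converges to a randomly shifted Gumbel law, using that the norm of Brownian motion is a Bessel process. The shift was identified in [2], building on [24]; see [10] for its angular structure. The corresponding Fisher–KPP front was located in [8, 22].

Less is known away from flat space. Hyperbolic space is treated in [16, 19], and the logarithmic delay there was obtained in [9] for symmetric initial data. For periodic media see [23], and for recurrence on general manifolds see [11]. To our knowledge, every determination of the logarithmic term in dimension $d\geq2$ relies on symmetry or periodicity of the medium.

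Our aim is to find what governs this term, and the Gumbel law, when there is no symmetry. We assume only that for some $K\ge0$ and $\varepsilon>0$,
$$\mathrm{Ric}_x\ge -K(1+|x|)^{-1-2\varepsilon}\qquad(x\in M). \tag{1.2}$$
Let $T_r$ be the first time a *single* Brownian motion reaches $\{|\cdot|\ge r\}$, and define
$$\phi_r(x)=\mathbb E_xe^{-T_r},\qquad F(r)=-\log\phi_r(o),\qquad h_r=\phi_r/\phi_r(o),$$
$$m_t=\sup\{r:\ F(r)\le 2t-\tfrac32\log t\}. \tag{1.3}$$
Call a sequence $r_n\to\infty$ *regular* if $F(r_n+y)-F(r_n)\to\sqrt2\,y$ for every $y\in\mathbb R$. Let $C_*$ be the tail constant of one-dimensional BBM, defined in (2.8).

**Theorem 1.** *Assume (1.2).*

*(a) The family $\{R_t^*-m_t\}_{t\ge1}$ is tight.*

*(b) Let $t_n\to\infty$ be such that $r_n=m_{t_n}$ is regular. Pass to a subsequence along which $h_{r_n}$ converges locally uniformly to a function $h$; such subsequences always exist. Then*
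$$Z_L=\sum_{v\in\mathcal N_L}\big(2L-\log h(X_L^{(v)})\big)\,e^{-2L}h(X_L^{(v)})$$
*converges almost surely as $L\to\infty$ to some $Z_\infty\in(0,\infty)$, and for all $y\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P(R_{t_n}^*-m_{t_n}\le y)=\mathbb E\exp\big(-C_*Z_\infty e^{-\sqrt2y}\big).$$

*(c) There is a set $\mathcal G\subset[1,\infty)$ of density one such that $m_{t_n}$ is regular whenever $t_n\to\infty$ within $\mathcal G$.*

Under nonnegative Ricci curvature, this characterizes the manifolds on which the theorem of [14] holds.

**Theorem 2.** *Assume $\mathrm{Ric}\ge0$, and let $\nu(r)=r^{-d}\operatorname{Vol}\{|x|<r\}$. There is $C=C(M,o)$ such that for large $t$,*
$$\frac{\log\nu(t)}{\sqrt2}-C\le m_t-m_t^{\mathrm E}\le\frac{\log\nu(t)}{2\sqrt2}+C.$$
*If $\lim_{r\to\infty}\nu(r)>0$, then $R_t^*-m_t^{\mathrm E}$ converges in law, as $t\to\infty$ without restriction, to a randomly shifted Gumbel variable. Otherwise $R_t^*-m_t^{\mathrm E}\to-\infty$ in probability.*

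For first passage times no regularity is needed, and the target may have any shape. (For branching random walks in $\mathbb R^d$ and a ball as target, see [3].) Call a nonempty closed set *$\eta$-thick* if it is a union of closed balls of radius $\eta$. Let $T_A$ and $\tau_A$ be the hitting times of $A$ by Brownian motion and by BBM.

**Theorem 3.** *Assume (1.2) and fix $\eta>0$. Let $A_n$ be $\eta$-thick with $\operatorname{dist}(o,A_n)\to\infty$. Put*
$$F_n=-\log\mathbb E_oe^{-T_{A_n}},\qquad t_n=\tfrac12F_n+\tfrac34\log(F_n/2).$$
*Then $\tau_{A_n}-t_n$ is tight. Every subsequential limit $\tau$ satisfies $\mathbb P(\tau>s)=\mathbb E\exp(-Ze^{2s})$ for some random variable $Z\in(0,\infty)$.*

**Remark 1.1.** Formula (1.3) splits the coefficient $d-4$ into a universal part $-3$ and a geometric part, which equals $d-1$ on $\mathbb R^d$. For example, let $M$ be rotationally symmetric, with spheres of area proportional to $r^{k-1}$ for large $r$, where $k$ is any real number. Then Theorem 1 gives convergence in law with centering $\sqrt2t+\frac{k-4}{2\sqrt2}\log t$.

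**Remark 1.2.** The decay rate in (1.2) is optimal on the power scale. For each $p<1$ there is a manifold with $\mathrm{Ric}\ge-C(1+|x|)^{-p}$ on which Theorem 1(a) fails (Proposition 7.1). We do not treat $p=1$.

**Remark 1.3.** Along times for which $m_t$ is not regular we prove only tightness. We expect the limit law to change at such times, because a positive proportion of the outgoing geodesics may stop minimizing within bounded distance of $m_t$.

### 1.1. Model definition

Each particle follows the diffusion with generator $\frac12\Delta$. At rate $1$ it is replaced by two independent particles at its current position. We write $\mathbb P_x$ for the law of BBM, or of one Brownian motion $B$, started at $x$, and $\mathbb P=\mathbb P_o$. The distances in $R_t^*$ are always measured from $o$.

The open ball of radius $R$ about $x$ is $D(x,R)$, and its volume is $V(x,R)$. For closed $A$, put $\phi_A(x)=\mathbb E_xe^{-T_A}$ and $f_A=-\log\phi_A$. Similarly, $f_r=-\log\phi_r$.

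### 1.2. Structure of the proof

On a general manifold $|B_s|$ is not Markov, and its drift is singular on the cut locus. We therefore measure position by $f=f_A$, where $A$ is the target. Under the Doob transform by $\phi_A$, the process $f(B_s)+2s$ is a Brownian motion up to an error driven by the *defect*
$$\delta=1-\tfrac12|\nabla f|^2=-\tfrac12\Delta f .$$

The Li–Yau inequality bounds $\delta$ from below. The main observation is that $2\delta$ is also the divergence of the transformed drift. A large integrated defect would thus force the process to spread over more volume than is available. This shows that the defect accumulated in time $\ell$ is $O(\ell^{1/2-\varepsilon})$ in mean, which is below the diffusive scale (Section 4). We make this precise by time reversal, a device also used in probabilistic proofs of the Varopoulos–Carne bound [21].

In Section 5 we compare the Fisher–KPP solution with barriers of the type introduced by Nolen, Roquejoffre and Ryzhik [20]. Ours are not pointwise sub- and supersolutions. They become so after averaging over a mesoscopic time step. This gives the tail up to constants, uniformly in the target (Theorem 3.1).

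In Section 6 we show that at regular radii the geometry is one-dimensional outside a set that is rarely reached. This gives the exact tail (Theorem 3.2). The limit laws follow in Section 3 by the argument of [15]. Section 7 proves Theorem 2 and the optimality of (1.2).

## 2. Preliminaries

We may assume $\varepsilon\le\frac14$. Put $\kappa(x)=(1+|x|)^{-1/2-\varepsilon}$. Unless indicated otherwise, constants $C,c>0$ depend only on $d,K,\varepsilon$ and the thickness $\eta$.

### 2.1. Comparison geometry

We use three standard facts, the first two being consequences of $\mathrm{Ric}\ge-K$.

**(F1)** [12, §3.5] The process $\operatorname{dist}(y,B_s)$ is stochastically dominated by its analogue on the space form of Ricci curvature $-K$. Hence, uniformly in $x$ and for fixed $t$:

- $\mathbb P_x(\sup_{s\le t}\operatorname{dist}(x,B_s)\ge R)\le C_te^{-R^2/C_t}$;
- $\mathbb P_x(B_t\in D(y,\eta))\ge c(t,\eta,R)>0$ if $\operatorname{dist}(x,y)\le R$;
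- the exit time $T$ of $D(x,1)$ satisfies $\mathbb E_xe^{-T}\le e^{-c}$.

**(F2)** [17] The heat kernel satisfies $p_1(x,y)\le CV(x,1)^{-1}e^{-\operatorname{dist}(x,y)^2/C}$, and $p_1\le Cp_{1+s}$ for $s\in[0,1]$.

**(F3)** [17, Theorem 1.2] Suppose $\mathrm{Ric}\ge-k$ on $D(x,2R)$, and $q>0$ solves $\partial_tq=\Delta q$ there for $t>0$. Then at $x$, for $0<\vartheta\le1$,
$$|\nabla\log q|^2-(1+\vartheta)\partial_t\log q\le C_d\big((R^{-2}+k)/\vartheta+1/t\big).$$

**Lemma 2.1.** *For all $x$ and $R\ge1$ we have $V(x,R)\le e^{CR^{1/2-\varepsilon}}V(x,1)$. Off the cut locus of $o$,*
$$\Delta|x|\le b(|x|),\qquad b(s)=\frac{d-1}s+C_1(1+s)^{-1/2-\varepsilon},$$
*where $C_1=0$ if $K=0$.*

*Proof.* Let $\gamma$ be a minimizing unit-speed geodesic from $x$, and let $\gamma(s_0)$ be its closest point to $o$. Then $|\gamma(s)|\ge|s-s_0|/2$. So $H(s)=\Delta\operatorname{dist}(x,\cdot)(\gamma(s))$ satisfies
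$$H'+H^2/(d-1)\le4K(1+|s-s_0|)^{-1-2\varepsilon}.$$
For large $C_1$, the function $\frac{d-1}s+C_1(1+|s-s_0|)^{-1/2-\varepsilon}$ satisfies the reverse inequality, so it bounds $H$. Taking $x=o$ gives the second claim.

Integrating, the polar Jacobian satisfies $J(Rs)\le R^{d-1}e^{CR^{1/2-\varepsilon}}J(s)$ for $s\le1$. This gives the first claim. ∎

### 2.2. Laplace transforms of hitting times

Let $A$ be closed and nonempty, $\rho=\operatorname{dist}(\cdot,A)$, $\phi=\phi_A$ and $f=f_A$. Off $A$ we have $\frac12\Delta\phi=\phi$. Therefore
$$\delta:=1-\tfrac12|\nabla f|^2=-\tfrac12\Delta f,\qquad \tfrac12\Delta(1/\phi)=(1-2\delta)/\phi. \tag{2.1}$$

**Lemma 2.2.** *We have $f\ge c\rho-C$, and*
$$-C(\rho^{-1}+\kappa)\le\delta\le1\quad\text{on }\{\rho\ge1\}. \tag{2.2}$$
*If $A$ is $\eta$-thick, then $f\le C(1+\rho)$ and $|f(x)-f(y)|\le C(1+\operatorname{dist}(x,y))$ for all $x,y$.*

*Proof.* The first bound follows by iterating the last item of (F1).

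For (2.2), apply (F3) to $q=e^{2t}\phi$ with
$$R=\tfrac14\min(\rho,1+|x|),\qquad k=C\kappa(x)^2,\qquad \vartheta=\tfrac12(\rho^{-1}+\kappa),$$
and let $t\to\infty$. This yields $|\nabla f|^2\le2+C(\rho^{-1}+\kappa)$.

If $A$ is thick, (F1) gives $0\le f\le C$ on $\{\rho\le1\}$. Together with the gradient bound, this proves the rest. ∎

In particular, $|\nabla\log h_r|\le C$ on $D(o,r-1)$. So $h_r$ has locally uniform subsequential limits. Each limit $h$ satisfies
$$h>0,\qquad h(o)=1,\qquad\tfrac12\Delta h=h,\qquad|\nabla\log h|\le C. \tag{2.3}$$
The same holds for $\phi_{A_n}/\phi_{A_n}(o)$ when $\operatorname{dist}(o,A_n)\to\infty$.

### 2.3. Exit times from balls

Let $\Psi$ solve $\Psi''+b\Psi'=2\Psi$ with $\Psi(0)=1$ and $\Psi'(0)=0$. The ratio $\lambda=\Psi'/\Psi$ solves $\lambda'=2-\lambda^2-b\lambda$. Hence $0\le\lambda\le\sqrt2$ and $(\sqrt2-\lambda)'\le-\sqrt2(\sqrt2-\lambda)+\sqrt2b$, so
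$$0\le\sqrt2-\lambda(s)\le C(1+s)^{-1/2-\varepsilon}. \tag{2.4}$$

By Kendall's formula [13] and Lemma 2.1,
$$|B_s|=|B_0|+W_s+\tfrac12\int_0^sb(|B_{s'}|)\,ds'-\mathcal L_s, \tag{2.5}$$
where $W$ is a standard real Brownian motion and $\mathcal L$ is continuous and nondecreasing with $\mathcal L_0=0$. Itô's formula gives, for $|x|\le r$,
$$\Gamma_r(x):=\Psi(|x|)-\Psi(r)\phi_r(x)=\mathbb E_x\int_0^{T_r}e^{-s}\Psi'(|B_s|)\,d\mathcal L_s. \tag{2.6}$$
Thus $\Gamma_r$ is nonnegative and nondecreasing in $r$, and $e^{-s}\Gamma_r(B_s)$ is a supermartingale up to $T_r$. The function
$$\Theta(r)=\Psi(r)\phi_r(o)\in(0,1]$$
is therefore nonincreasing.

**Lemma 2.3.** *(i) $F(r+1)\ge F(r)+c$, and $F(r)=\sqrt2r+O(r^{1/2-\varepsilon})$.*

*(ii) A sequence $r_n$ is regular if and only if $\Theta(r_n+y)/\Theta(r_n)\to1$ for all $y$. In that case $\phi_{r_n+y}/\phi_{r_n}\to e^{-\sqrt2y}$ locally uniformly on $M$.*

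*Proof.* (i) The first claim follows from (F1). The lower bound on $F$ follows from $\Theta\le1$ and (2.4).

For the upper bound, let $\gamma$ be a geodesic ray from $o$. The set $\{|\cdot|\ge r\}$ contains $D(\gamma(r+1),1)$, so $f_r(\gamma(r-1))\le C$. By (2.2), $|\nabla f_r|\le\sqrt2+C((r-s)^{-1}+\kappa)$ at $\gamma(s)$. Integrate over $s\le r-1$.

(ii) The equivalence follows from (2.4). The function $\Psi(r_n)\phi_{r_n}-\Psi(r_n+y)\phi_{r_n+y}$ has constant sign and solves $\frac12\Delta\varphi=\varphi$ on $D(o,r_n-|y|)$. Its value at $o$ is $o(\Theta(r_n))$. Harnack's inequality concludes the proof. ∎

### 2.4. The Fisher–KPP equation and one-dimensional BBM

Solutions with values in $[0,1]$ of $\partial_tu=\frac12\Delta u+u-u^2$ on $M$ satisfy McKean's formula
$$1-u(t+L,x)=\mathbb E_x\prod_{v\in\mathcal N_L}\big(1-u(t,X_L^{(v)})\big). \tag{2.7}$$

Let $W_t^*$ be the maximum of one-dimensional BBM, and put $U(t,\xi)=\mathbb P(\sqrt2\,W_t^*\ge\xi)$. Write $\zeta=z+\frac32\log t$. There is $C_*>0$ such that
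$$U(t,2t+z)=(C_*+o(1))\,\zeta e^{-\zeta-z^2/(4t)}\qquad\text{as }t\to\infty,\ \zeta\to\infty,\ \zeta/t\to0. \tag{2.8}$$
Moreover, $U(t,2t+z)\le C\zeta e^{-\zeta-z^2/(4t)}$ for all $\zeta\ge1$ and $t\ge2$. These are [5, Theorem 1.1] and [1, Corollary 10], and both go back to estimates in [4].

## 3. Proof of Theorems 1 and 3

For a thick set $A$, define
$$u_A(t,x)=\mathbb P_x(\exists v\in\mathcal N_t:X_t^{(v)}\in A),\qquad \hat u_A(t,x)=\mathbb P_x(\tau_A\le t),$$
$$\zeta_A(t,x)=f_A(x)-2t+\tfrac32\log t.$$
Our first tail estimate locates the Fisher–KPP front, uniformly over thick initial sets.

**Theorem 3.1.** *There is $t_1=t_1(d,K,\varepsilon,\eta)$ with the following property. For every $\eta$-thick $A$, every $t\ge t_1$ and $x\in M$, and $\zeta=\zeta_A(t,x)$,*
$$c(1+\zeta_+)e^{-\zeta_+}\mathbf 1_{\{\zeta\le\sqrt t\}}\le u_A(t,x)\le\hat u_A(t,x)\le C(1+\zeta_+)e^{-\zeta_+}.$$
*Moreover, $u_A(t,x)\to1$ as $\zeta\to-\infty$, uniformly in $A$, $t$ and $x$.*

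The second estimate identifies the constant at regular radii.

**Theorem 3.2.** *There is a function $\omega$ with $\omega(\zeta)\to0$ as $\zeta\to\infty$ and the following property. Let $r_n$ be regular, $t_n\to\infty$ and $x\in M$. Suppose $f_{r_n}(x)-2t_n+\frac32\log t_n\to\zeta\geq2$. Then*
$$\limsup_{n\to\infty}\Big|\frac{\mathbb P_x(R^*_{t_n}\ge r_n)}{\zeta e^{-\zeta}}-C_*\Big|\le\omega(\zeta).$$

These are proved in Sections 5 and 6. We also need the following fact.

**Lemma 3.3.** *Let $h$ satisfy (2.3), and put $S_L^{(v)}=2L-\log h(X_L^{(v)})$. Then $\min_{v\in\mathcal N_L}S_L^{(v)}\to\infty$ almost surely.*

*Proof.* The sum $\sum_ve^{-S_L^{(v)}}$ is a nonnegative local martingale. It converges, so its jumps tend to zero. It jumps by $e^{-S_L^{(v)}}$ when $v$ branches.

Suppose that at a stopping time some particle has $S^{(v)}\le k$. By (F1), with conditional probability at least $c$ it branches within unit time, before moving distance $1$. This creates a jump of size at least $e^{-k-C}$. By the conditional Borel–Cantelli lemma, such particles cannot exist at arbitrarily large times. ∎

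### 3.1. Proof of Theorem 1 (assuming Theorems 3.1 and 3.2)

*(a)* Let $A(r)$ be the closed $1$-neighborhood of $\{|\cdot|\ge r+1\}$. It is $1$-thick and contained in $\{|\cdot|\ge r\}$. Hence
$$\mathbb P(R_t^*\ge r+1)\le u_{A(r)}(t,o)\le\mathbb P(R_t^*\ge r),\qquad F(r)\le f_{A(r)}(o)\le F(r+1).$$
By Lemma 2.3(i), $\pm\zeta_{A(m_t\pm k)}(t,o)\ge c(k-2)$ for integers $k\geq2$. Theorem 3.1 gives tightness.

*(b)* Regularity and (1.3) give $F(r_n)-2t_n+\frac32\log t_n\to0$. Fix $y$. The functions $(s,x)\mapsto\mathbb P_x(R^*_{t_n+s}\ge r_n+y)$ solve the Fisher–KPP equation. Along a further subsequence, they converge locally uniformly to a solution $u$ on $\mathbb R\times M$. By Lemma 2.3(ii) and Theorem 3.2,
$$u(s,x)=(C_*+o(1))\zeta e^{-\zeta}\qquad\text{uniformly as }\ \zeta:=\sqrt2y-\log h(x)-2s\to\infty.$$

By (2.7), $\mathcal M_L=\prod_v(1-u(-L,X_L^{(v)}))$ is a bounded martingale with mean $1-u(0,o)$. At $(-L,X_L^{(v)})$ we have $\zeta=S_L^{(v)}+\sqrt2y$. So Lemma 3.3 yields, almost surely,
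$$-\log\mathcal M_L=(C_*+o(1))e^{-\sqrt2y}Z_L .$$
Since $\mathcal M_L$ converges, $Z_L$ converges to some $Z_\infty\in[0,\infty]$, and
$$1-u(0,o)=\mathbb E\exp(-C_*Z_\infty e^{-\sqrt2y}).$$
The right side is continuous in $y$ and does not depend on the further subsequence. This proves the limit law. Tightness forces $0<Z_\infty<\infty$ almost surely.

*(c)* Let $j(t)=\log\Theta(\sqrt2t-\sqrt t)-\log\Theta(\sqrt2t+\sqrt t)$ for large $t$. The function $-\log\Theta$ is nondecreasing, and it is $O(r^{1/2-\varepsilon})$ by Lemma 2.3(i) and (2.4). Fubini's theorem gives $\int_T^{2T}j\le CT^{1-\varepsilon}$. So $\mathcal G=\{t:j(t)\le t^{-\varepsilon/2}\}$ has density one. Since $m_t=\sqrt2t+O(t^{1/2-\varepsilon})$, Lemma 2.3(ii) applies along $\mathcal G$. ∎

### 3.2. Proof of Theorem 3 (assuming Theorem 3.1)

We have $\zeta_{A_n}(t_n+s,o)\to-2s$, which gives tightness. Pass to a subsequence along which $\phi_{A_n}/\phi_{A_n}(o)\to h$ and $\hat u_{A_n}(t_n+\cdot,\cdot)\to u$ locally uniformly. Put $\zeta(t,x)=-\log h(x)-2t$ and $w=e^\zeta u$. By Theorem 3.1,
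$$c\,\zeta_+\le w\le C(1+\zeta_+).$$
We claim that for each $s\in[0,1]$,
$$u(t+s,x)/u(t,x)\to e^{2s}\qquad\text{uniformly as }\zeta(t,x)\to\infty. \tag{3.1}$$

Let $Q_\ell$ be the Markov semigroup with kernel $e^{-\ell}p_\ell(x,y)h(y)/h(x)$. By the Feynman–Kac formula, $w(t,x)$ is the expectation of $w(t-\ell,\cdot)$ under this process, with killing at rate $u$. Fix $\ell$ and let $\zeta(t,x)\to\infty$. The displacement has Gaussian tails, so the killing contributes $o(\zeta)$. Hence
$$|w(t+s,x)-w(t,x)|=\big|(Q_{\ell+s}-Q_\ell)w(t-\ell,\cdot)(x)\big|+o(\zeta)\le C\zeta\,\|Q_{\ell+s}-Q_\ell\|+o(\zeta),$$
where the norm is the operator norm on $L^\infty$.

It remains to make this norm small, for which we use Foguel's argument [7]. By (F2), $Q_{1+s}\ge cQ_1$ with $c<1$. So
$$Q_{1+s}=cQ_1\frac{I+Q_s}2+P,$$
where $P$ is a positive operator, $P1=1-c$, and all the operators commute. Also $\|(\frac{I+Q_s}2)^k(I-Q_s)\|\le C/\sqrt{k+1}$. The binomial expansion now gives $\|Q_{1+s}^n(I-Q_s)\|\to0$, which proves (3.1).

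Finally, let $\mathcal M_L(s)=\prod_v(1-u(s-L,X_L^{(v)}))$, a bounded martingale in $L$. Iterating (3.1) and using Lemma 3.3, we get $\log\mathcal M_L(s)=(e^{2s}+o(1))\log\mathcal M_L(0)$ for every real $s$. So $1-u(s,o)=\mathbb E\exp(-Ze^{2s})$ with $Z=-\log\mathcal M_\infty(0)$. Tightness forces $0<Z<\infty$. ∎

## 4. Brownian motion conditioned to reach the target

Fix an $\eta$-thick set $A$, with $\phi,f,\delta,\rho$ as in Section 2.2. Let $\mathbb Q_x$ have density $e^{-s}\phi(B_s)/\phi(x)$ with respect to $\mathbb P_x$ on paths up to time $s<T_A$. Under $\mathbb Q_x$, the process $B$ has drift $-\nabla f$. Its expectation is written $\mathbb E^{\mathbb Q}$.

Fix a large level $t$, suppose $f(B_0)>t$, and let $\sigma_0=\inf\{s:f(B_s)\le t\}$. Put
$$Y_s=f(B_s)-f(B_0)+2s\qquad(s\le\sigma_0).$$
After $\sigma_0$, continue $Y$ by an independent Brownian motion of variance $2$. With $\delta_s=\delta(B_s)\mathbf 1_{\{s<\sigma_0\}}$, Itô's formula and (2.1) give
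$$dY_s=\delta_s\,ds+\sqrt{2(1-\delta_s)}\,dW_s,\qquad|\delta_s|\le C, \tag{4.1}$$
for a real Brownian motion $W$.

### 4.1. The integrated defect

**Lemma 4.1.** *There is $c_0>0$ such that for $1\le\ell\le c_0t$ and every finite stopping time $\sigma$,*
$$\mathbb E^{\mathbb Q}\Big[\int_\sigma^{\sigma+\ell}|\delta_s|\,ds\ \Big|\ \mathcal F_\sigma\Big]\le C\ell^{1/2-\varepsilon}. \tag{4.2}$$
*Consequently, for each integer $p\geq1$, the $L^p$ norms of $\int_0^\ell|\delta_s|\,ds$ and $\sup_{s\le\ell}|Y_s|$ are at most $C_p\ell^{1/2-\varepsilon}$ and $C_p\ell^{1/2}$ respectively.*

*Proof.* By the strong Markov property, we may take $\sigma=0$ and $B_0=x$ with $f(x)>t$. Let $\Omega=D(x,C_0\ell)$, let $T$ be its exit time, and let $E=\{T>\ell\}$.

Since $\rho(x)\ge t/C-1$, for any $C_0$ we can choose $c_0$ so that $\rho\ge\ell$ on $\Omega$. The drift is then bounded on $\Omega$, independently of $C_0$. By Laplacian comparison, we may fix $C_0$ so that $\mathbb Q_x(E^c)\le Ce^{-\ell}$. Thus $E^c$ contributes $O(1)$ to (4.2).

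On $\Omega$, (2.2) gives $|\delta|\le\delta+C/\ell+C\kappa$. It remains to bound the integrals of $\kappa$ and $\delta$ on $E$.

*The integral of $\kappa$.* The process $f(B_s)$ has drift $-1-\frac12|\nabla f|^2\le-1$ and bounded diffusivity. Let $k'(y)=(C_2+|y-f(o)|)^{-1/2-\varepsilon}$. For large $C_2$, the drift of $k(f(B_s))$ is at most $-\frac12k'(f(B_s))$.

By Lemma 2.2, $k'\circ f\ge c\kappa$, and the oscillation of $k\circ f$ on $\Omega$ is at most $C\ell^{1/2-\varepsilon}$. Hence
$$\mathbb E^{\mathbb Q}_x\int_0^{\ell\wedge T}\kappa(B_s)\,ds\le C\ell^{1/2-\varepsilon}.$$

*The integral of $\delta$.* Brownian motion killed on leaving $\Omega$ is reversible with respect to volume. So for $s\ge0$,
$$\begin{aligned}
\int_\Omega\mathbb E^{\mathbb Q}_y\big[e^{2\int_0^s\delta(B)};T>s\big]\,dy
&=\int_\Omega\mathbb E_y\Big[e^{\int_0^s(2\delta(B)-1)}\frac{\phi(B_s)}{\phi(y)};T>s\Big]dy\\
&=\int_\Omega\mathbb E_y\Big[e^{\int_0^s(2\delta(B)-1)}\frac{\phi(y)}{\phi(B_s)};T>s\Big]dy\ \le\ \operatorname{Vol}(\Omega).
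\end{aligned}$$
The last step holds because, by (2.1), $e^{\int_0^s(2\delta(B)-1)}/\phi(B_s)$ is a positive local martingale up to $T$.

By (F2) and Lemma 2.2, the $\mathbb Q_x$-density of $B_1$ on $\{T>1\}$ is at most $C/V(x,1)$. The Markov property at time $1$ and Lemma 2.1 then give
$$\mathbb E^{\mathbb Q}_x\big[e^{2\int_1^\ell\delta(B)};E\big]\le C\frac{V(x,C_0\ell)}{V(x,1)}\le Ce^{C\ell^{1/2-\varepsilon}}.$$
Jensen's inequality yields $\mathbb E^{\mathbb Q}_x[\int_0^\ell\delta(B);E]\le C\ell^{1/2-\varepsilon}$. This proves (4.2).

Expanding the $p$-th power as an ordered integral and applying (4.2) $p$ times bounds the moments of $\int_0^\ell|\delta_s|\,ds$. The bound for $Y$ follows from (4.1) and the Burkholder–Davis–Gundy inequality. ∎

### 4.2. Gambler's ruin

**Lemma 4.2.** *There is $N_0$ such that the following holds for $N_0\le N\le\sqrt{c_0t}$ and $0\le\zeta\le N$. Let $\sigma_N$ be the exit time of $\zeta_s=\zeta+Y_s$ from $(0,N)$. Then:*

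1. *$\mathbb Q(\sigma_N>kN^2)\le(2/3)^k$ for integers $k\geq0$;*
2. *$|N\,\mathbb Q(\zeta_{\sigma_N}=N)-\zeta|\le C(1+\zeta)^{1-2\varepsilon}$;*
3. *$\mathbb E^{\mathbb Q}\int_0^{\sigma_N}e^{-\zeta_s/3}\,ds\le C$.*

*The same bounds hold conditionally for the process restarted at a stopping time.*

*Proof.* (1) Put $\sigma=\sigma_N\wedge N^2$. By (4.1) and (4.2),
$$N^2\ge\mathbb E^{\mathbb Q}Y_\sigma^2\ge2\,\mathbb E^{\mathbb Q}\sigma-CN^{2-2\varepsilon}.$$
Hence $\mathbb Q(\sigma_N>N^2)\le2/3$ for large $N$. Now iterate.

(2) By (1) and (4.2), $\mathbb E^{\mathbb Q}\int_0^{\sigma_N}|\delta_s|\,ds\le CN^{1-2\varepsilon}$. Optional stopping gives
$$\mathbb Q(\zeta_{\sigma_N}=N)=\zeta/N+O(N^{-2\varepsilon}). \tag{4.3}$$
So from a level $y\ge N_0$, a level $y'\in[y,2y]$ is reached before $0$ with conditional probability $\frac y{y'}(1+O(y^{-2\varepsilon}))$. Multiplying over the levels $\zeta,2\zeta,4\zeta,\dots,N$ proves (2) for $\zeta\ge N_0$. If $\zeta<N_0$, the process must first pass $N_0$, so the probability is at most $C/N$.

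(3) Let $N_0\le y\le N$. From any point below $y$, the process leaves $(0,2y\wedge N)$ in mean time at most $Cy^2$. By (4.3), with probability at least $1/3$ this exit occurs at time $\sigma_N$. So the mean time spent below $y$ before $\sigma_N$ is at most $Cy^2$. Sum over $y$. ∎

## 5. Proof of Theorem 3.1: the tail up to constants

We keep the notation of Section 4. Put
$$z=f(x)-2t,\qquad\zeta=z+\tfrac32\log t,\qquad w(t,x)=e^zu(t,x).$$
Call $u$ *admissible from time $t_0$* if it is $u_A$, or $\hat u_A$, or the solution (2.7) with measurable data $0\le u(t_0,\cdot)\le\min(1,e^{2t_0}\phi)$.

An admissible $u$ solves the Fisher–KPP equation off $A$. It also satisfies $u\le\min(1,e^{-z})$. For $\hat u_A$ this follows from $\hat u_A\le e^t\mathbb P_x(T_A\le t)$, and for the last class from $e^{-s}\mathbb E_x\phi(B_s)\le\phi(x)$.

The Feynman–Kac formula gives, for stopping times $\sigma\le(t-t_0)\wedge\sigma_0$,
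$$w(t,x)=\mathbb E^{\mathbb Q}_x\Big[e^{-\int_0^\sigma u(t-s,B_s)ds}\,w(t-\sigma,B_\sigma)\Big]. \tag{5.1}$$
Along the path, the value of $z$ at $(t-s,B_s)$ is $z_s=z+Y_s$.

### 5.1. The diffusive zone

Set $a=\varepsilon/7$ and $\gamma=\frac12-2a$. Fix a smooth positive function $\psi$ with $\psi(\xi)=\cos2\xi$ for $|\xi|\le\frac12$ and $\psi(\xi)=\xi^{-4}$ for $|\xi|\ge10$. Define
$$G(t,z)=zt^{-3/2}e^{-z^2/(4t)},\qquad\chi(t,z)=t^{-1}\psi(z/\sqrt t),\qquad H=t^{-a}(\chi-\Lambda G).$$
The function $G$ solves $\partial_tG=\partial_z^2G$. With $\xi=z/\sqrt t$,
$$(\partial_t-\partial_z^2)H=t^{-2-a}\big[-\psi''-\tfrac\xi2\psi'-(1+a)\psi+a\Lambda\xi e^{-\xi^2/4}\big].$$
The first three terms in the bracket sum to at least $2\psi$ for $|\xi|\le\frac12$, and to at least $\psi/2$ for $\xi\ge10$. So we can fix $\Lambda=\Lambda(\varepsilon)$ such that, for large $t$,
$$(\partial_t-\partial_z^2)H\ge\tfrac12t^{-1-a}\chi\qquad\text{for }z\ge-3t^\gamma. \tag{5.2}$$

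**Proposition 5.1.** *There is $t_*$ such that the following holds for $t_0\ge t_*$, $\alpha\ge0$, $\theta>0$ with $\theta\ge\alpha t_0^{-a}$, and $u$ admissible from time $t_0$. Put $\beta=\theta t_0^a$.*

*(i) If $\theta\ge1/t_0$ and $w\le\alpha G+\theta\chi$ at time $t_0$ on $\{z\ge-2t_0^\gamma\}$, then*
$$w\le(\alpha+\Lambda\theta)G+\beta t^{-a}\chi\qquad\text{for }t\ge2t_0,\ z\ge0.$$

*(ii) If $w\ge\alpha G-\theta\chi$ at time $t_0$ on $\{z\ge0\}$, then*
$$w\ge(\alpha-\Lambda\theta)G-\beta t^{-a}\chi\qquad\text{for }t\ge2t_0,\ z\ge0.$$

*Proof.* Let $g^\pm=(\alpha\pm\Lambda\theta)G\pm\beta H$. At time $t_0$ these equal $\alpha G\pm\theta\chi$. For large $t_*$ we have $|\alpha\pm\Lambda\theta|\le2\beta$. Hence, for $t\ge t_0$,
$$|g^\pm|\le C\beta\chi,\qquad|\partial_zg^\pm|+|\partial_z^2g^\pm|\le C\beta t^{-1/2}\chi. \tag{5.3}$$
Since $|G|\le3t^{-1-2a}$ for $|z|\le3t^\gamma$, we also have
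$$\pm g^\pm\ge\tfrac12\beta t^{-1-a}\qquad\text{for }|z|\le3t^\gamma. \tag{5.4}$$

Any $t\ge2t_0$ can be reached from $t_0$ by steps $t-\ell\to t$ with $\ell\asymp t^{1-5a}$. We show that each step preserves the inequality $w\le g^+$ on $\{z\ge-2t^\gamma\}$ in case (i), and $w\ge g^-$ on $\{z\ge0\}$ in case (ii). This implies the proposition.

*One step.* Let $\sigma$ be the minimum of $\ell$ and the hitting time by $z_s$ of a level lying in $[-2t^\gamma,z-\frac12t^\gamma]$. Then $f(B_s)>t$ for $s\le\sigma$, so $\sigma<\sigma_0$. By (4.1),
$$\mathbb E^{\mathbb Q}g^\pm(t-\sigma,z_\sigma)-g^\pm(t,z)=\mathbb E^{\mathbb Q}\int_0^\sigma\big[-(\partial_t-\partial_z^2)g^\pm+\delta_s(\partial_z-\partial_z^2)g^\pm\big](t-s,z_s)\,ds.$$

Consider the first term. Since $\sqrt\ell\ll t^\gamma$, the event $\{\sup_{s\le\ell}|Y_s|<\frac12t^\gamma\}$ has probability at least $\frac12$. On it, $\sigma=\ell$ and $\chi(t-s,z_s)\ge c\chi(t,z)$. By (5.2), the first term has sign $\mp$ and size at least
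$$c\beta\ell t^{-1-a}\chi(t,z)\ge c\beta t^{-6a}\chi(t,z).$$

For the second term, note that $\chi(t-s,z_s)\le C\chi(t,z)(1+|Y_s|/\sqrt t)^4$. By (5.3), Lemma 4.1 and Cauchy–Schwarz, its size is at most
$$C\beta t^{-1/2}\ell^{1/2-\varepsilon}\chi(t,z)\le C\beta t^{-7a}\chi(t,z).$$

For large $t_*$ we conclude that
$$\mathbb E^{\mathbb Q}g^+(t-\sigma,z_\sigma)\le g^+(t,z),\qquad\mathbb E^{\mathbb Q}g^-(t-\sigma,z_\sigma)\ge g^-(t,z)+c\beta t^{-6a}\chi(t,z). \tag{5.5}$$

*Case (i).* For $-2t^\gamma\le z\le-t^\gamma$, we have $w\le e^z\le g^+$ by (5.4) and $\beta\ge1/t$.

For $z>-t^\gamma$, stop at the level $-\frac32t^\gamma$. Then $w\le g^+$ at $(t-\sigma,B_\sigma)$. This holds by the previous argument if $\sigma<\ell$, and by induction if $\sigma=\ell$. Now (5.1) and (5.5) give $w(t,x)\le g^+(t,z)$.

*Case (ii).* There is nothing to prove where $g^-\le0$, so by (5.4) we may assume $z>2t^\gamma$. Stop at the level $t^\gamma$. Then $w\ge g^-$ at $(t-\sigma,B_\sigma)$, by (5.4) or by induction. Along the path $u\le e^{-t^\gamma}$. Hence
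$$w(t,x)\ge\exp(-\ell e^{-t^\gamma})\big(g^-+c\beta t^{-6a}\chi\big)\ge g^-,$$
where the last step uses $g^-\le C\beta\chi$. ∎

### 5.2. From the diffusive zone to the front

Let $N_t=t^{(1-a)/2}$.

**Proposition 5.2.** *Let $0<\alpha_-\le\alpha_+$, and let $u$ be admissible with*
$$\alpha_-G-\beta t^{-a}\chi\le w\le\alpha_+G+\beta t^{-a}\chi\qquad\text{for }t\ge t',\ z\ge0.$$
*Then for $1\le\zeta\le N_t$,*
$$(\alpha_--o(1))\zeta-C'\zeta^{1-2\varepsilon}\le e^\zeta u\le(\alpha_++o(1))\zeta+C'\zeta^{1-2\varepsilon}.$$
*Here $C'$ may also depend on $\alpha_+$. The term $o(1)$ tends to $0$ as $t\to\infty$, at a rate that may also depend on $\alpha_\pm,\beta,t'$, but not on $A$, $u$ or $x$.*

*Proof.* Apply Lemma 4.2 with $N=N_t$. Let $s_*=t^{1-a/2}$, and use (5.1) with $\sigma=\sigma_N\wedge s_*$, noting that $\sigma<\sigma_0$. We have $e^\zeta u=t^{3/2}w$. There are three ways to stop.

- At the top, the hypothesis gives $(\alpha_--o(1))N\le t^{3/2}w\le(\alpha_++o(1))N$. Here we use $t^{1/2-a}\ll N\ll\sqrt t$.
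- At the bottom, $t^{3/2}w\le e^{\zeta_\sigma}=1$.
- At time $s_*$ we use $w\le1$. This case has probability at most $Ce^{-ct^{a/2}}$.

Dropping the exponential in (5.1) and applying Lemma 4.2(2) gives the upper bound.

For $\zeta\ge N_t$, the hypothesis directly gives $e^\zeta u\le C'\zeta$. So at all large times $u\le C'e^{-\zeta/2}$ everywhere. Let $E$ be the event of exit at the top. By Lemma 4.2(2) and (3),
$$\mathbb E^{\mathbb Q}\Big[\int_0^\sigma u(t-s,B_s)\,ds;E\Big]\le C'\,\mathbb E^{\mathbb Q}\int_0^{\sigma_N}e^{-\zeta_s/2}\,\frac{1+\zeta_s}N\,ds\le\frac{C'}N.$$
Using $e^{-y}\ge1-y$ in (5.1), we obtain
$$e^\zeta u\ge(\alpha_--o(1))N\big(\mathbb Q(E)-C'/N\big).$$
Lemma 4.2(2) gives the lower bound. ∎

### 5.3. Proof of Theorem 3.1

Let $u$ be $u_A$ or $\hat u_A$. Fix $t_0\ge t_*$ with $t_0^a\ge2\Lambda$. By (F1) and Lemma 2.2,
$$u(t_0,\cdot)\le Ce^{-\rho^2/C},\qquad c\rho-C\le f\le C(1+\rho). \tag{5.6}$$
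So $w(t_0,\cdot)\le\theta\chi$ on $\{z\ge-2t_0^\gamma\}$ for a large constant $\theta$. Proposition 5.1(i) applies with $\alpha=0$.

Next, $G-\chi/(2\Lambda)\le0$ at time $t_0$ once $z\geq C$. For $0\le z\le C$, (F1) and thickness give $w\ge u\ge c$. So Proposition 5.1(ii) applies with a small constant $\alpha>0$ and $\theta=\alpha/(2\Lambda)$.

The hypothesis of Proposition 5.2 therefore holds with uniform constants. That hypothesis covers $\zeta\ge N_t$, and the conclusion covers $1\le\zeta\le N_t$. We obtain the upper bound for all $\zeta$, and the lower bound for $\zeta_1\le\zeta\le\sqrt t$, where $t\geq t_1$ and $\zeta_1,t_1$ are constants.

Now suppose $\zeta(t,x)\le\zeta_1$. Under $\mathbb P_x$, the process $u_A(t-s,B_s)$ is a supermartingale. Stop it when $\zeta(t-s,B_s)$ reaches $\zeta_1$ or when $t-s=t_1$. In the first case $u_A\ge c$ by what we just proved. In the second case $f(B_s)\le C$, so $u_A\ge c$ by (F1). Thus $u_A(t,x)\ge c$.

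Finally, fix $L$ and let $\zeta(t,x)\to-\infty$. By (F1) and Lemma 2.2, with probability tending to one uniformly, every $v\in\mathcal N_L$ has $\zeta(t-L,X_L^{(v)})\le0$. Then (2.7) gives
$$\limsup(1-u_A)\le\mathbb E(1-c)^{|\mathcal N_L|},$$
which tends to $0$ as $L\to\infty$. ∎

## 6. Proof of Theorem 3.2: the exact tail

Fix a small $\eta>0$. Let $A=A_n$ be the closed $\eta$-neighborhood of $\{|\cdot|\ge r_n+\eta\}$. It is $\eta$-thick, and
$$\mathbb P_x(R_t^*\ge r_n+\eta)\le u_A(t,x)\le\mathbb P_x(R_t^*\ge r_n),\qquad f_{r_n}\le f_A\le f_{r_n+\eta}. \tag{6.1}$$
By Lemma 2.3(ii), $0\le f_A(x)-f_{r_n}(x)\le2\eta$ for large $n$. The sequence $r_n-\eta$ is also regular. So it suffices to show, with $\zeta_n=\zeta_A(t_n,x)$, that
$$\limsup_{n\to\infty}\big|e^{\zeta_n}u_A(t_n,x)/\zeta_n-C_*\big|\le C_3\eta+C_\eta\zeta^{-2\varepsilon}, \tag{6.2}$$
where $C_3$ does not depend on $\eta$. Optimizing over $\eta$ then defines $\omega$.

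**Step 1: the one-dimensional profile.** We claim that
$$\sup_{z\ge-3t^\gamma}\frac{|e^zU(t,2t+z)-C_*G(t,z)|}{\chi(t,z)}\longrightarrow0\qquad(t\to\infty).$$
When $z/\sqrt t$ stays in a compact subset of $(0,\infty)$, this follows from (2.8). When $z/\sqrt t$ is small or large, both terms are small relative to $\chi$. For $U$ this uses the upper bound following (2.8), and $U\le1$ when $\zeta\le1$.

Hence there is $C_4$, independent of $\eta$, such that with $\theta=C_4\eta$ and all large $t_0$,
$$|e^zU(t_0,2t_0+z+y)-C_*G(t_0,z)|\le\tfrac\theta2\chi(t_0,z)\qquad(z\ge-2t_0^\gamma,\ |y|\le2\eta). \tag{6.3}$$
Fix such a $t_0\ge t_*$, with $\theta\ge\max(C_*t_0^{-a},1/t_0)$. Call a point of $M$ *bad* if at time $t_0$ it satisfies $z\ge-2t_0^\gamma$ and
$$|e^zu_A-C_*G|>\theta\chi.$$

**Step 2: bad points have large $\Gamma$.** By a diagonal argument, choose $r_n'$ with $r_n'-r_n\to\infty$ and $\Theta(r_n')/\Theta(r_n)\to1$. We claim there are $K_1,\vartheta>0$ such that, for large $n$, every bad point $x'$ satisfies
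$$r_n-K_1\le|x'|\le r_n+1,\qquad\Gamma_{r_n'}(x')\ge\vartheta\Psi(|x'|). \tag{6.4}$$

By (5.6), $e^zu_A$ and $G$ have Gaussian decay in $z$, whereas $\chi$ decays polynomially. So $f_A$ and $\rho$ are bounded on bad points. Bad points also have $f_A\ge t_0$, so they lie outside $A$. This gives the first part of (6.4).

Suppose the second part fails. Then along a subsequence there are bad points $x_n$ with $\Gamma_{r_n'}(x_n)/\Psi(|x_n|)\to0$. By (2.4), (2.6) and (F1), $\mathcal L_{t_0}\to0$ in $\mathbb P_{x_n}$-probability. Apply (2.5) along each of the finitely many branches up to time $t_0$. Since $b(s)\to0$ as $s\to\infty$, we find that $R_{t_0}^*-|x_n|$ converges in law to $W_{t_0}^*$.

Moreover, $\Gamma_r\le\Gamma_{r_n'}$ for $r\le r_n'$. So for $r\in\{r_n,r_n+\eta\}$,
$$f_r(x_n)=\sqrt2(r-|x_n|)_++o(1).$$
As $f_A(x_n)\ge t_0$, we have $|x_n|<r_n$ for large $n$. Now (6.1) yields
$$U(t_0,f_A(x_n)+2\eta)-o(1)\le u_A(t_0,x_n)\le U(t_0,f_A(x_n)-2\eta)+o(1).$$
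Since $z$ is bounded along $x_n$, (6.3) shows that $x_n$ is not bad for large $n$. This contradiction proves (6.4).

**Step 3: bad points are rarely reached.** Assume that bad points exist. By (2.2) and (2.4), the function
$$\Gamma_{r_n'}/\Psi(|\cdot|)=1-\Psi(r_n')\phi_{r_n'}/\Psi(|\cdot|)$$
has gradient bounded by $C$ on $\{|\cdot|\le r_n+2\}$. Let $\mathcal B$ be the closed $c\vartheta$-neighborhood of the bad set, and put $r_n''=r_n-K_1-1$. For small $c$, the set $\mathcal B$ lies in $\{r_n''\le|\cdot|\le r_n+2\}$, and $\Gamma_{r_n'}\ge\frac\vartheta2\Psi(r_n'')$ on $\mathcal B$.

Stop the supermartingale $e^{-s}\Gamma_{r_n'}(B_s)$ at $T_{\mathcal B}\wedge T_{r_n'}$. For $|y|=r_n''$ this gives
$$\phi_{\mathcal B}(y)\le\frac{2\Gamma_{r_n'}(y)}{\vartheta\Psi(r_n'')}+\phi_{r_n'}(y).$$
The strong Markov property at $T_{r_n''}$ then yields
$$\phi_{\mathcal B}(o)\le\frac{2(\Theta(r_n'')-\Theta(r_n'))}{\vartheta\Psi(r_n'')}+\phi_{r_n'}(o)=o(\phi_{r_n}(o)).$$
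By the gradient bound, $f_{\mathcal B}(x)-f_{r_n}(x)\to\infty$. The thickness of $\mathcal B$ does not depend on $n$, so Theorem 3.1 gives
$$u_{\mathcal B}(t_n-t_0,x)\to0. \tag{6.5}$$

**Step 4: conclusion.** Define $\tilde u(t_0,\cdot)$ to equal $u_A(t_0,\cdot)$ at points that are not bad. At a bad point, replace the value by the nearest point of the interval
$$\big[e^{-z}(C_*G-\theta\chi),\ e^{-z}(C_*G+\theta\chi)\big].$$
For large $t_0$, the upper endpoint is positive and the lower endpoint is at most $\min(1,e^{-z})$. So the solution $\tilde u$ with this data is admissible.

It satisfies both hypotheses of Proposition 5.1 with $\alpha=C_*$. Proposition 5.2 with $\alpha_\pm=C_*\pm\Lambda\theta$ then gives (6.2) for $\tilde u$.

By (2.7), $|u_A-\tilde u|(t_n,x)\le u_{\mathcal B}(t_n-t_0,x)$. This tends to zero by (6.5), and (6.2) follows. ∎

## 7. Nonnegative Ricci curvature, and optimality of the curvature condition

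### 7.1. Proof of Theorem 2

Here constants may depend on $(M,o)$. We have $b(s)=(d-1)/s$, so $\Psi$ is a modified Bessel function and
$$\Psi(r)=(c_d+o(1))\,r^{-(d-1)/2}e^{\sqrt2r}.$$
We first show that for large $r$,
$$c\,\nu(r)\le\Theta(r)\le C\nu(r)^{1/2}. \tag{7.1}$$

By the Bishop–Gromov theorem, the annulus $\{r\le|x|\le r+1\}$ has volume at most $Cr^{d-1}\nu(r)$. It also has volume at least $cr^{-1}\operatorname{Vol}\{r+1\le|x|\le5r\}$. The latter set contains a ball of radius $r$ centered at distance $3r$ from $o$. By volume doubling, the annulus therefore has volume comparable to $r^{d-1}\nu(r)$.

For the lower bound, the Cheeger–Yau comparison [6] gives $p_s(o,y)\ge(2\pi s)^{-d/2}e^{-|y|^2/(2s)}$. Hence
$$\phi_r(o)\ge\int_0^\infty e^{-s}\,\mathbb P(r\le|B_s|\le r+1)\,ds\ge c\,r^{-(d-1)/2}e^{-\sqrt2r}\,r^{d-1}\nu(r).$$

For the upper bound we use Agmon's identity
$$\int|\nabla(k\phi_r)|^2+\int(2k^2-|\nabla k|^2)\phi_r^2=0,$$
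valid for Lipschitz $k$ with compact support in $D(o,r)$. Take
$$k=e^{-\sqrt2\max(|x|,1)}\min\big(1,(r-1-|x|)_+\big).$$
Then $2k^2-|\nabla k|^2$ is a positive constant on $D(o,1)$ and vanishes almost everywhere on $\{1<|x|<r-2\}$. Since $\phi_r\le1$, we obtain
$$\phi_r(o)^2\le C\int_{D(o,1)}\phi_r^2\le Ce^{-2\sqrt2r}r^{d-1}\nu(r).$$
This proves (7.1).

Now
$$F(r)=\sqrt2r-\tfrac{d-1}2\log r-\log(c_d\Theta(r))+o(1).$$
By volume doubling, $\nu(r)\asymp\nu(t)$ for $r\asymp t$. Solving (1.3) gives the stated bounds on $m_t$. If $\nu\to0$, Theorem 1(a) gives $R_t^*-m_t^{\mathrm E}\to-\infty$.

If $\lim\nu>0$, then $\Theta$ decreases to a positive limit. So every sequence $r_n\to\infty$ is regular, and $m_t-m_t^{\mathrm E}$ converges. Since $\Psi(r)\phi_r$ is nonincreasing in $r$, the functions $h_r$ converge as well. Theorem 1(b) now applies to every sequence $t_n\to\infty$, with the same $h$. ∎

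### 7.2. Slower decay of the curvature

**Proposition 7.1.** *For each $p\in(0,1)$ there is a rotationally symmetric $M$ with $\mathrm{Ric}\ge-C(1+|x|)^{-p}$ on which $R_t^*-m_t\to-\infty$ in probability.*

*Proof.* Take the metric $dr^2+\varsigma(r)^2g_{S^{d-1}}$, where $\varsigma'>0$, $\varsigma(r)=r$ near $0$, and $\varsigma(r)=\exp(r^{1-p/2})$ for large $r$. The curvature bound follows from the warped product formulas.

Define $\Psi$ and $\lambda$ as in Section 2.3 with $b=(d-1)\varsigma'/\varsigma$. Then $F=\log\Psi$, and $F(r)\sim\sqrt2r$. For large $r$ we have $b\ge cr^{-p/2}$ on $(0,r]$. The equation $\lambda'=2-\lambda^2-b\lambda$ then gives $\lambda^2/2\le1-\mu$ on $[0,r]$, with $\mu=cr^{-p/2}$.

Put $q=1+\mu/2$. On $D(o,r)$,
$$\tfrac12\Delta\Psi^q=\big(q+\tfrac12q(q-1)\lambda^2\big)\Psi^q\le(2q-1-\mu^2/4)\Psi^q.$$
Hence $\mathbb Ee^{-(2q-1-\mu^2/4)T_r}\le\Psi(r)^{-q}$. A first moment bound gives
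$$\mathbb P(R_t^*\ge r)\le e^t\,\mathbb P(T_r\le t)\le\exp\big(q(2t-F(r))-\mu^2t/4\big).$$
For $r=m_t-y$ with $y\ge0$ fixed, we have $2t-F(r)\le\frac32\log t+\sqrt2y$, while $\mu^2t\ge ct^{1-p}$. So the probability tends to zero. ∎

## Appendix. List of symbols

| Symbol | Meaning | Where |
|---|---|---|
| $F$, $m_t$, $h_r$ | $-\log\mathbb E_oe^{-T_r}$, the centering, $\phi_r/\phi_r(o)$ | (1.3) |
| $\phi_A$, $f_A$, $\delta$ | $\mathbb E_xe^{-T_A}$, its negative logarithm, the defect | §1.1, (2.1) |
| $\Psi$, $\Gamma_r$, $\Theta$ | radial comparison function, its error, $\Psi(r)\phi_r(o)$ | §2.3 |
| $u_A$, $\hat u_A$ | probabilities of occupying and of having hit $A$ | §3 |
| $\mathbb Q$, $Y_s$ | conditioned law, recentered height along the path | §4 |
| $z$, $\zeta$, $w$ | $f-2t$, $z+\frac32\log t$, $e^zu$ | §5 |
| $G$, $\chi$, $H$ | Gaussian profile, envelope, strict supersolution | §5.1 |

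## References

[1] L.-P. Arguin, A. Bovier, N. Kistler. Poissonian statistics in the extremal process of branching Brownian motion. *Ann. Appl. Probab.* 22 (2012).

[2] J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein, O. Zeitouni. The extremal point process of branching Brownian motion in $\mathbb R^d$. *Ann. Probab.* 52 (2024).

[3] J. Blanchet, W. Cai, S. Mohanty, Z. Zhang. On the first passage times of branching random walks in $\mathbb R^d$. arXiv:2404.09064.

[4] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44 (1983).

[5] L. Chataignier. Upper moderate deviation probabilities for the maximum of branching Brownian motion. arXiv:2505.11363.

[6] J. Cheeger, S.-T. Yau. A lower bound for the heat kernel. *Comm. Pure Appl. Math.* 34 (1981).

[7] S. R. Foguel. More on the "zero-two" law. *Proc. Amer. Math. Soc.* 61 (1976).

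[8] J. Gärtner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. *Math. Nachr.* 105 (1982).

[9] M. d. M. González, I. Gonzálvez, F. Quirós. Traveling-wave behavior for Fisher-KPP equations in the hyperbolic space. arXiv:2605.04661.

[10] C. Graham, L. Mytnik, L. Ryzhik. Persistent anisotropy in multi-dimensional branching Brownian motion. arXiv:2608.20537.

[11] A. Grigor'yan, M. Kelbert. Recurrence and transience of branching diffusion processes on Riemannian manifolds. *Ann. Probab.* 31 (2003).

[12] E. P. Hsu. *Stochastic Analysis on Manifolds.* Amer. Math. Soc., 2002.

[13] W. S. Kendall. The radial part of Brownian motion on a manifold: a semimartingale property. *Ann. Probab.* 15 (1987).

[14] Y. H. Kim, E. Lubetzky, O. Zeitouni. The maximum of branching Brownian motion in $\mathbb R^d$. *Ann. Appl. Probab.* 33 (2023).

[15] S. P. Lalley, T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. *Ann. Probab.* 15 (1987).

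[16] S. P. Lalley, T. Sellke. Hyperbolic branching Brownian motion. *Probab. Theory Related Fields* 108 (1997).

[17] P. Li, S.-T. Yau. On the parabolic kernel of the Schrödinger operator. *Acta Math.* 156 (1986).

[18] B. Mallein. Maximal displacement in the $d$-dimensional branching Brownian motion. *Electron. Commun. Probab.* 20 (2015).

[19] H. Matano, F. Punzo, A. Tesei. Front propagation for nonlinear diffusion equations on the hyperbolic space. *J. Eur. Math. Soc.* 17 (2015).

[20] J. Nolen, J.-M. Roquejoffre, L. Ryzhik. Convergence to a single wave in the Fisher-KPP equation. *Chinese Ann. Math. Ser. B* 38 (2017).

[21] R. Peyre. A probabilistic approach to Carne's bound. *Potential Anal.* 29 (2008).

[22] J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon. Sharp large time behaviour in $N$-dimensional Fisher-KPP equations. *Discrete Contin. Dyn. Syst.* 39 (2019).

[23] B. Shabani. Logarithmic Bramson correction for multi-dimensional periodic Fisher-KPP equations. arXiv:1910.08178.

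[24] R. Stasiński, J. Berestycki, B. Mallein. Derivative martingale of the branching Brownian motion in dimension $d\ge1$. *Ann. Inst. Henri Poincaré Probab. Stat.* 57 (2021).
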